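\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}}
\newcommand{\GeV}{~{\rm GeV}}

\begin{document}

\begin{center}
{\Large\bf Light Higgs Triplets without Extra Light Doublets}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a pair of Higgs triplets at the TeV scale is compatible with
gauge coupling unification even if no other light charged field is added to
the minimal supersymmetric standard model. In a five dimensional SU(5) model,
a hypercharge background makes one triplet exponentially light but leaves the
product of all Kaluza-Klein triplet masses unchanged. The one-loop relations
among the low energy gauge couplings are then those of minimal SU(5) with
superheavy triplets, whatever the mass of the light one. This cancellation
follows from the absence of boundary anomalies. We also sum the whole triplet
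tower in the proton decay amplitude. The dimension five operators vanish, and
the dimension six operators are suppressed by a superheavy scale.
\end{abstract}

In a Grand Unified Theory (GUT) the Higgs doublets have color triplet
partners, which are usually made superheavy to keep the proton stable. The
triplets may instead lie at the TeV scale if their Yukawa couplings are small
enough. Dvali obtained such couplings from group theory \cite{dvali}, and Haba
and Maru obtained them from the overlap of wave functions in an extra
dimension \cite{HM}.\footnote{For the splitting of doublet and triplet wave
functions see also \cite{KY}. The dangerous couplings can also be removed by
fine-tuning \cite{DS}.} However, TeV triplets spoil the gauge coupling
unification of the minimal supersymmetric standard model (MSSM), which
requires a triplet mass near $10^{15}$ GeV \cite{MP}.

The known remedies add something to offset the triplets. Ref.~\cite{HM} adds a
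pair of doublets whose mass is adjusted to the triplet mass. In the SO(10)
models of \cite{dvali} extra doublets are light automatically, and in warped
GUTs whole SU(5) towers come down with the triplets \cite{GNS}. The recent
study \cite{DEJZ} appeals to unknown gauge kinetic operators at the cutoff,
and the orbifold model \cite{HM2} gives up unification. In F-theory, light
triplets can balance a flux correction if their mass is chosen for that
purpose \cite{Fth}. One may ask whether the triplets can be the only new light
charged fields and still drop out of the unification condition.

In this paper we construct a model in which they do. Its charged spectrum
below the compactification scale is the MSSM and one pair of triplets of mass
$M_T$. Our main result, Eq.~(\ref{main}), shows that $M_T$ can be lowered from
the compactification scale to a TeV with no change in the one-loop
predictions for the gauge couplings. We know of no earlier light triplet model
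with both properties. We also compute triplet exchange with all Kaluza-Klein
(KK) modes included, whereas Ref.~\cite{HM} kept only the lightest one.

Several ingredients are known. The Higgs boundary conditions and the
R-symmetry are those of orbifold GUTs \cite{kawamura,HN}. An exponentially
light mode for mixed boundary conditions appears in \cite{HMR}, and threshold
corrections from SU(5) invariant bulk masses were computed in \cite{CKS}.
Hebecker and Westphal used the hypercharge background below to obtain power
law unification, and showed that boundary anomalies fix the Chern-Simons term
in this setting \cite{HW}. In four dimensions, cancellations between
determinants of mass matrices were exploited in \cite{maekawa}.

\medskip

We work with a supersymmetric (SUSY) SU(5) theory on the interval
$0\le y\le L$ and use four dimensional superfields \cite{AGW}. The gauge
multiplet is $(V,\chi)$, where the lowest component of $\chi$ is
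$\Sigma+iA_y$. There are three hypermultiplets, $(H,H^c)$,
$(\bar H,\bar H^c)$ and $(\Phi,\Phi^c)$, in the ${\bf 5}$, ${\bf\bar 5}$ and
${\bf 24}$. Three families of ${\bf 10}+{\bf\bar 5}$ live on a thin wall at
$y_w=L-d$. The superpotential density is
\begin{align}
W={}&H^c(\partial_y+\chi+m)H+\bar H^c(\partial_y-\chi^T+\bar m)\bar H
\nonumber\\
&+\frac{1}{g_5^2}\tr\,\Phi^c\big(\partial_y\Phi+[\chi,\Phi]\big)
+\delta(y-y_w)\,(JH+\bar J\bar H).
\label{W}
\end{align}
Here $m$ and $\bar m$ are real masses, and $J\sim{\bf 10}\cdot{\bf 10}$ and
$\bar J\sim{\bf 10}\cdot{\bf\bar 5}$ include the Yukawa
couplings.\footnote{$J$ and $\bar J$ may contain insertions of $\Phi$, which
correct the SU(5) relations among fermion masses.} The Higgs fields are
canonically normalized, and each of $\phi=\chi,\Phi,\Phi^c$ has the kinetic
term $\tr\,\phi^\dagger\phi/g_5^2$. The adjoint hypermultiplet is massless, so
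that it forms a maximally supersymmetric multiplet with $(V,\chi)$.

Let the subscript $S$ denote the part of an adjoint field along the standard
model generators, and let $X$ denote the rest. The subscripts 2 and 3 denote
doublets and triplets. We impose $V_X=\chi_S=0$ at both ends, and
\begin{align}
y=0:\quad&H^c=\bar H^c=0,\qquad \Phi=vP,\nonumber\\
y=L:\quad&H_3=\bar H_3=H^c_2=\bar H^c_2=0,\qquad \Phi_X=\Phi^c_S=0,
\label{bc}
\end{align}
where $P=\frac15{\rm diag}(2,2,2,-3,-3)$ and $v>0$. The other components are
free at the boundaries. The free fermions at each boundary are vector-like,
and the wall fields are anomaly free. Gauge invariance therefore requires the
bulk Chern-Simons term to vanish \cite{HW}.

Only the standard model group acts at the boundaries, so we may add
\begin{equation}
\xi\,[\delta(y)-\delta(y-L)]\,D_Y
+\frac{r}{g_5^2}\,\delta(y-L)\int d^4\theta\;\tr\,\Phi_S^\dagger\Phi_S ,
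\label{bdry}
\end{equation}
where $D_Y$ is the hypercharge auxiliary field and $r>0$ is a length. The two
Fayet-Iliopoulos terms add up to zero, as they must in any model that reduces
to the MSSM. The theory has a $U(1)_R$ symmetry \cite{HN}, under which
$H,\bar H,\chi,\Phi$ are neutral, the matter fields have charge 1, and
$H^c,\bar H^c,\Phi^c$ have charge 2.

D-flatness makes $\Sigma$ jump by an amount proportional to $g_5^2\xi P$ at
$y=0$ and jump back at $y=L$. All F-flatness and D-flatness conditions are
solved by
\begin{equation}
\langle\chi\rangle=\sigma P,\qquad\langle\Phi\rangle=vP\qquad(0<y<L),
\end{equation}
with the other fields zero. We use $\sigma\propto g_5^2\xi$ as a free
parameter. The five dimensional Higgs masses become
\begin{equation}
m_2=m-\tfrac35\sigma,\quad \bar m_2=\bar m+\tfrac35\sigma,\qquad
m_3=m_2+\sigma,\quad \bar m_3=\bar m_2-\sigma .
\end{equation}
In Ref.~\cite{HM}, $H$ and $\bar H$ couple to two different adjoint
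backgrounds. Here both couple to the scalar of the gauge multiplet, with
strengths fixed by their charges. Hence
\begin{equation}
m_3+\bar m_3=m_2+\bar m_2 ,
\label{sum}
\end{equation}
and this identity will protect unification.

Let us find the spectrum. For a Higgs component of five dimensional mass
$m_i$, the mode functions $f$ of $H$ and $f^c$ of $H^c$ with four dimensional
mass $M$ satisfy
\begin{equation}
(\partial_y+m_i)f=Mf^c,\qquad(-\partial_y+m_i)f^c=Mf .
\end{equation}
With $\kappa^2=m_i^2-M^2$, the solution obeying $f^c(0)=0$ is
\begin{equation}
f=\cosh\kappa y-\frac{m_i}{\kappa}\sinh\kappa y,\qquad
f^c=-\frac{M}{\kappa}\sinh\kappa y .
\end{equation}
By (\ref{bc}), the massive triplets and doublets are given by the zeros of
\begin{equation}
F_3(M^2)=\cosh\kappa L-\frac{m_i}{\kappa}\sinh\kappa L,\qquad
F_2(M^2)=\frac{\sinh\kappa L}{\kappa},
\label{F}
\end{equation}
respectively. Each doublet also has a zero mode, with normalized wave function
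\begin{equation}
f_0(y)=\frac{e^{m_i(L-y)}}{\sqrt{\ell(m_i)}},\qquad
\ell(m_i)\equiv\frac{e^{2m_iL}-1}{2m_i}.
\label{zero}
\end{equation}
These two zero modes are the MSSM Higgs fields. They are kept massless by
$U(1)_R$, and their mass can be generated by SUSY breaking \cite{GM}.

We consider the region
\begin{equation}
m_2\le0,\qquad\bar m_2\le0,\qquad m_3L\gg1 .
\label{region}
\end{equation}
A triplet with $M<|m_i|$ needs a real solution of
$\tanh(\kappa L)/\kappa=1/m_i$. The left side decreases from $L$ to $0$, so
there is one solution if $m_iL>1$ and none otherwise. Since $\bar m_3<0$,
exactly one pair of triplets is light. Its mass is
\begin{equation}
M_T=\frac{m_3}{\cosh\kappa L}\simeq2m_3\,e^{-m_3L}.
\label{MT}
\end{equation}
The pair consists of $T\subset H$, localized at $y=0$, and $T^c\subset H^c$,
localized at $y=L$. Thus $T$ is an SU(5) partner of the up-type Higgs doublet.
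Additional local operators cannot make the pair heavy, because the product of
the two wave functions is of order $m_3e^{-m_3L}$ or less everywhere. The
other triplets are heavier than $m_3$, and the massive doublets have
$M^2=m_i^2+n^2\pi^2/L^2$ with $n\ge1$.

The adjoint fields give no further light states. The modes of $(V_S,\chi_S)$
are the standard model gauge multiplets and massive vector multiplets with
$M=n\pi/L$. The modes of $\Phi_S$ are proportional to $\sin My$, and
(\ref{bdry}) imposes $\partial_y\Phi_S=rM^2\Phi_S$ at $y=L$. The masses of the
pairs $(\Phi_S,\Phi^c_S)$ are thus the zeros of
\begin{equation}
F_\Phi(M^2)=\cos ML-rM\sin ML .
\label{FPhi}
\end{equation}
The lowest is $0.86/L$ for $r=L$.

The $X$ components carry charge $q=\pm1$ under $P$. With
$D_q=\partial_y+q\sigma$, their quadratic superpotential and linearized gauge
transformations are
\begin{equation}
g_5^2W_X=\sum_q\Phi^c_{-q}\,(D_q\Phi_q-qv\chi_q),\qquad
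\delta\chi_q=D_q\omega_q,\quad\delta\Phi_q=qv\,\omega_q .
\end{equation}
We expand $V_q$, $\omega_q$ and $\Phi_q$ in $s_n=\sqrt{2/L}\sin(n\pi y/L)$.
The functions $c_n=D_qs_n/\lambda_n$, with
$\lambda_n^2=\sigma^2+n^2\pi^2/L^2$, are orthonormal. They form a basis
together with $c_0\propto e^{q\sigma y}$, which spans the kernel of
$D_q^\dagger$. Expanding $\chi_q$ and $\Phi^c_{-q}$ in this basis gives, for
each $q$,
\begin{equation}
g_5^2\int dy\,W_X=-qv\,\Phi^c_0\chi_0
+\sum_{n\ge1}\Phi^c_n(\lambda_n\Phi_n-qv\chi_n).
\label{WX}
\end{equation}
At level $n\ge1$ the vector multiplet absorbs the direction
$(\chi_n,\Phi_n)\propto(\lambda_n,qv)$, and the orthogonal direction pairs
with $\Phi^c_n$. All these fields have
\begin{equation}
M^2=M_X^2+n^2\pi^2/L^2,\qquad M_X^2\equiv\sigma^2+v^2 .
\end{equation}
At level zero there are two vector-like pairs of $({\bf 3},{\bf 2})_{-5/6}$
with mass $v$.\footnote{This is the reason for introducing $\Phi$.
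Ref.~\cite{HW} states that $\sigma$ alone makes $\chi_0$ massive, but the
expansion above shows that $\sigma$ only localizes it.} For $r\sim L$ and
$v\gtrsim1/L$, the only charged fields far below $1/L$ are therefore those of
the MSSM and $T,T^c$.

The scales should satisfy $1/L\ll\sigma,v<M_*$, where $M_*$ is the cutoff. For
numerical illustration we use
\begin{gather}
L^{-1}=2\times10^{15}\GeV,\qquad M_*=100/L,\qquad\sigma=v=32.5/L,\nonumber\\
m_2=\bar m_2=0,\qquad r=L,\qquad d=L/5 .
\label{ex}
\end{gather}
Then (\ref{MT}) gives $M_T=1.0$ TeV at the scale $1/L$. Gauge interactions
raise this to about 2 TeV at low energy.

\medskip

We turn to proton decay. At momenta far below $M_T$ the whole triplet tower,
including the light mode, can be integrated out at tree level by solving
\begin{equation}
(\partial_y+m_3)H_3=0,\qquad(\partial_y-m_3)H^c_3=J_3\,\delta(y-y_w).
\end{equation}
The unique solution with $H_3(L)=H^c_3(0)=0$ is
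\begin{equation}
H_3=0,\qquad H^c_3=J_3\,\theta(y-y_w)\,e^{m_3(y-y_w)} .
\end{equation}
Substituting it into the action, we obtain
\begin{equation}
W_{\rm eff}=0,\qquad
K_{\rm eff}=\int_0^Ldy\,|H_3^c|^2=\frac{e^{2m_3d}-1}{2m_3}\,J_3^\dagger J_3 ,
\label{Keff}
\end{equation}
and likewise for $\bar H$. There are no dimension five operators. This remains
true to all orders in perturbation theory while SUSY is unbroken, since $QQQL$
and $UUDE$ have R-charge 4.

A four dimensional triplet of mass $M_6$, with Yukawa couplings related to
those of the doublet by SU(5), would give
$K_{\rm eff}=f_0(y_w)^2J_3^\dagger J_3/M_6^2$. By (\ref{zero}) and
(\ref{Keff}), the tower acts as such a triplet with
\begin{equation}
\frac{1}{M_6^2}=\ell(m_2)\,e^{-2m_2d}\;\frac{e^{2m_3d}-1}{2m_3}.
\label{M6}
\end{equation}
The large factor $e^{m_3L}$ of $1/M_T$ does not appear. The exponentials
involve only the distance $d$ between the wall and the boundary. The example
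(\ref{ex}) gives $M_6=2.4\times10^{13}$ GeV, and the same formula for $\bar H$
gives $1.6\times10^{16}$ GeV. Both exceed the bound from scalar triplet
exchange, which is of order $10^{11}$--$10^{12}$ GeV \cite{NP}.

The Yukawa coupling $Y_T$ of the light mode follows from its normalized wave
function, $f_T\simeq\sqrt{8m_3}\,e^{-m_3L}\sinh m_3(L-y)$. Relative to the
up-type Yukawa coupling $Y_u$ it is
\begin{equation}
\frac{Y_T}{Y_u}=\frac{f_T(y_w)}{f_0(y_w)}
\simeq\frac{M_T}{M_6}\sqrt{1-e^{-2m_3d}} .
\label{YT}
\end{equation}
The same separation thus suppresses both the mass and the coupling. The ratio
is $4\times10^{-11}$ in (\ref{ex}). The scalar triplet then decays to third
family fermions with a lifetime of roughly
$16\pi/(Y_T^2M_T)\sim10^{-5}$ s. This is long on collider scales and short
compared with the time of nucleosynthesis. The lifetime of the fermion depends
on the superpartner spectrum.

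Higher dimensional operators on the wall can be estimated by power counting.
Those containing $T$ carry the same exponential as $f_T(y_w)$. The field $T^c$
is close to the wall, but $U(1)_R$ forbids its Yukawa couplings. A K\"ahler
term $T^{c\dagger}QQ/M_*$ is equivalent, by the equation of motion, to a
Yukawa coupling of order $M_T/M_*$. SUSY breaking induces Yukawa couplings of
order $m_{\rm soft}/M_*$. For $m_{\rm soft}\sim M_T$, two such vertices give
an amplitude of order $1/M_*^2$, like any dimension six operator at the
cutoff. One such vertex combined with $Y_T$ gives the geometric mean of
$1/M_*^2$ and $Y_u^2/M_6^2$, which is also harmless.

The exchange of $X$ gauge bosons is given by the Dirichlet Green function of
$-\partial_y^2+M_X^2$ at the wall. It equals that of a single boson with
coupling $g_5/\sqrt L$ and mass $M_V^{\rm eff}$, where
\begin{equation}
\frac{1}{(M_V^{\rm eff})^2}
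=\frac{L\,\sinh M_Xd\;\sinh M_X(L-d)}{M_X\sinh M_XL}<\frac{L}{2M_X}.
\label{MV}
\end{equation}
For (\ref{ex}) we find $M_V^{\rm eff}=1.9\times10^{16}$ GeV. The estimate
$\tau(p\to e^+\pi^0)\simeq8\times10^{34}\,(M_V^{\rm eff}/10^{16}\GeV)^4$
years of Ref.~\cite{MP} then gives a lifetime of order $10^{36}$ years, well
above the limit of $2.4\times10^{34}$ years \cite{SK}.

\medskip

We now come to gauge coupling unification. We compute $8\pi^2/g_a^2(\mu)$ at
one loop for $\mu<M_T$, where $a=1,2,3$ and $g_1$ has the SU(5) normalization.
Thresholds from soft masses are to be added as usual. The beta function
coefficients of a doublet pair and a triplet pair, and the Casimirs of the
gauge groups, are
\begin{equation}
b^D_a=(\tfrac35,1,0),\qquad b^T_a=(\tfrac25,0,1),\qquad C_a=(0,2,3).
\end{equation}
Note that $b^D_a+b^T_a=1$.

With a regulator $\Lambda\to\infty$, a massless multiplet with coefficient $b$
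contributes $b\ln(\Lambda/\mu)$, and a multiplet of mass $M$ contributes
$\frac b2\ln(1+\Lambda^2/M^2)$. We return to the choice of regulator below.
Each function $F$ in (\ref{F}) and (\ref{FPhi}) is entire of order $1/2$ in
$M^2$ and has simple zeros $M_n^2$. Hadamard's factorization theorem gives
\begin{equation}
\sum_n\ln\left(1+\frac{\Lambda^2}{M_n^2}\right)
=\ln\frac{F(-\Lambda^2)}{F(0)} .
\label{had}
\end{equation}
For the Higgs towers we have
\begin{align}
F_3(0)&=e^{-m_iL},&F_3(-\Lambda^2)&\sim e^{\Lambda L}/2,\nonumber\\
F_2(0)&=e^{-m_iL}\,\ell(m_i),&F_2(-\Lambda^2)&\sim e^{\Lambda L}/(2\Lambda).
\label{Fval}
\end{align}
The value $F_3(0)$ is exact and includes the light mode. By (\ref{sum}), the
product of the two triplet determinants is $e^{-(m+\bar m)L}$, which does not
depend on $\sigma$.

A component with Dynkin index $I_a$ has $b=2I_a$ at each massive level, and
$b=I_a$ for its zero mode if there is one. Its total contribution is
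\begin{equation}
\Delta_a^{(i)}=I_a\left[\Lambda L-\ln2+m_iL\right]-
\begin{cases}
I_a\ln[\mu\,\ell(m_i)]&\text{with a zero mode,}\\
0&\text{without one.}
\end{cases}
\label{comp}
\end{equation}
The two doublets have $I_a=b^D_a/2$ and the two triplets have $I_a=b^T_a/2$.
By (\ref{sum}), the terms linear in the masses add up to
\begin{equation}
\frac L2\left[b^D_a(m_2+\bar m_2)+b^T_a(m_3+\bar m_3)\right]
=\frac L2(m+\bar m),
\label{cancel}
\end{equation}
which is the same for all three gauge groups. The Higgs sector therefore
contributes
\begin{equation}
\Delta^{\rm Higgs}_a=\Lambda L-\ln2+\frac L2(m+\bar m)
-b^D_a\ln\left[\mu\sqrt{\ell(m_2)\ell(\bar m_2)}\right].
\label{DH}
\end{equation}

In the adjoint sector, the massless gauge multiplets give
$-3C_a\ln(\Lambda/\mu)$. Their KK modes have $b=-2C_a$ and the spectrum of
$F_2$ with $m_i=0$, so they give $-C_a[\Lambda L-\ln(2\Lambda L)]$. The modes
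(\ref{FPhi}) have $b=2C_a$ and give $C_a[\Lambda L+\ln(r\Lambda/2)]$. At each
level $n\ge1$ of the $X$ components, the massive vector multiplet has
$b=-2(5-C_a)$ and the two chiral pairs have $b=2(5-C_a)$. They are degenerate
and cancel. Level zero gives $2(5-C_a)\ln(\Lambda/v)$. The sum is
\begin{equation}
\Delta^{\rm adj}_a=-3C_a\ln\frac\Lambda\mu+C_a\ln(Lrv^2)+10\ln\frac\Lambda v .
\label{DA}
\end{equation}
The matter fields fill complete multiplets and add $6\ln(\Lambda/\mu)$.

The linear divergence is absorbed in $1/g_5^2$, and the logarithmic ones in
the localized gauge kinetic terms. We write $\delta_a$ for the contribution of
the latter, renormalized at $M_*$. Adding (\ref{DH}) and (\ref{DA}), we arrive
at
\begin{equation}
\boxed{\;
\begin{gathered}
\frac{8\pi^2}{g_a^2(\mu)}=c(\mu)-3C_a\ln\frac{M_G}{\mu}
+b^D_a\ln\frac{M_C}{\mu}+\delta_a ,\\[1mm]
M_C=\frac{1}{\sqrt{\ell(m_2)\,\ell(\bar m_2)}},\qquad
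M_G=\frac{M_*}{(Lrv^2)^{1/3}},
\end{gathered}\;}
\label{main}
\end{equation}
where $c(\mu)$ is independent of $a$. As usual in orbifold GUTs \cite{HN}, we
assume $\delta_a={\cal O}(1)$, the value expected for strong coupling at
$M_*$. This leaves an uncertainty of order one in $\ln M_C$ and $\ln M_G$.

Apart from $\delta_a$, Eq.~(\ref{main}) is the one-loop formula of minimal
SUSY SU(5) \cite{HMY,MP}, with $M_C$ in place of the triplet mass and $M_G$ in
place of $(M_V^2M_\Sigma)^{1/3}$. At fixed $m_2$ and $\bar m_2$, neither scale
depends on $\sigma$, while $M_T$ depends on it exponentially. Moreover,
$1\le x/(1-e^{-x})\le1+x$ for $x\ge0$. Throughout the region (\ref{region}) we
therefore have
\begin{equation}
\frac1L\le M_C\le\frac1L\sqrt{(1+2|m_2|L)(1+2|\bar m_2|L)} .
\label{range}
\end{equation}
The triplet mass inferred from the gauge couplings is always superheavy,
however light the actual triplet is.

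The cancellation is easy to picture for $m_2=\bar m_2=0$. The light pair
contributes $b^T_a\ln(2\sigma/M_T)\simeq b^T_a\sigma L$ below the scale
$2\sigma$. The background that lowers this pair also lifts all other triplets
above $\sigma$, while the doublet towers start at $\pi/L$. The missing triplet
levels contribute $-b^T_a\sigma L$ at leading order. As a check, one can make
the triplet light with $\sigma=0$ and $m_2=m_3>0$, outside the region
(\ref{region}). Then $\ell(m_2)\simeq2m_3/M_T^2$, and (\ref{main}) gives
$M_C\simeq M_T/\sqrt{2m_3\ell(\bar m_2)}$. This is the familiar loss of
unification.

The cancellation does not depend on the regulator. Two regulators differ by
local terms, and those at the boundaries are included in $\delta_a$. In the
bulk, SUSY and gauge invariance restrict the prepotential to a cubic, which is
exact at one loop and independent of hypermultiplet expectation values
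\cite{IMS,HW}. The only SU(5) violating ambiguity is thus
$\tr\,\Sigma F^2$, the SUSY partner of the Chern-Simons term. When the
classical Chern-Simons term vanishes, a hypermultiplet shifts $8\pi^2/g_5^2$
by exactly $-I_a|m_i|$ (Eq.~(10) of \cite{HW}). Our regulator gives the same
shift. Indeed, removing the light or massless mode from (\ref{comp}) leaves
$-I_a|m_i|L$ as the leading mass dependent term for $|m_i|L\gg1$. It therefore
corresponds to a vanishing Chern-Simons term, as gauge invariance requires.

Anomaly cancellation also explains why (\ref{cancel}) holds. Consider any set
of bulk hypermultiplets without expectation values. Let their standard model
components have charges $q_i$ under $P$ and indices $I_a(i)$. Put $\eta_i=+1$
if a component is free at $y=0$, and $\eta_i=-1$ if its conjugate is free
there. Exchanging a field with its conjugate reverses $m_i$, so (\ref{comp})
applies to every component with $m_i\to\eta_im_i$. Apart from the zero mode
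norms $\ell$, the entire dependence on $\sigma$ is then
\begin{equation}
\sigma L\sum_i\eta_i\,q_i\,I_a(i).
\end{equation}
Since $P$ is proportional to hypercharge, this sum is proportional to the
anomaly of $U(1)_Y$ with two gauge fields of the group $a$ at $y=0$. It
vanishes whenever the boundary anomalies of the hypermultiplets cancel among
themselves. In any such model, the hypermultiplet modes made light by $\sigma$
leave no large logarithm in the low energy gauge couplings.

For superpartners near a TeV, the fit of Ref.~\cite{MP} requires
\begin{equation}
3.5\times10^{14}\le\frac{M_C}{\rm GeV}\le3.6\times10^{15},\qquad
1.7\times10^{16}\le\frac{M_G}{\rm GeV}\le2.0\times10^{16}.
\label{fit}
\end{equation}
The example (\ref{ex}) has $M_C=2\times10^{15}$ GeV and
$M_G=1.96\times10^{16}$ GeV, so it satisfies both conditions with
$\delta_a=0$. Nonzero $m_2$ and $\bar m_2$ are allowed as well. For
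$v\sim\sigma$, (\ref{MV}) and the proton lifetime limit require
$1/L\gtrsim8\times10^{14}$ GeV. Then (\ref{fit}) permits
$|m_2|=|\bar m_2|$ up to about $2/L$, somewhat less than a tenth of $\sigma$.
This range widens for heavier superpartners, since the required $M_C$ grows as
$m_{\rm SUSY}^{5/6}$ by Eq.~(3) of \cite{MP}.

The light triplets do affect the running at two loops. We estimate this effect
below $1/L$, neglecting Yukawa couplings. The two-loop term in $8\pi^2/g_a^2$
is $\sum_bb_{ab}K_b$, with $K_b=\int d\ln\mu\;g_b^2/16\pi^2$. The triplets add
$b^T_a(4C^T_b+2C_a\delta_{ab})$ to $b_{ab}$, where $C^T_b$ are their Casimirs.
The first part cancels against the running of $M_T$, which grows by the factor
$\exp(4\sum_bC_b^TK_b)$. The scale $M_C$ is fixed by the combination of
couplings with weights $(-1,3,-2)$, in which it appears as
$\frac{12}{5}\ln M_C$. The MSSM has $b_{a3}=(\frac{88}{5},24,14)$, so the
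coefficient of $K_3$ in this combination changes from $26.4$ to $14.4$. With
$\alpha_3^{-1}(2~{\rm TeV})\simeq11.9$, $K_3$ changes from $0.124$ to $0.138$,
and the change of $K_1$ is negligible. The net shift is $-1.3$. It raises the
range of $\ln M_C$ in (\ref{fit}) by about $0.5$, which is within the
uncertainty from $\delta_a$, and (\ref{ex}) stays inside the range. Without
the cancellation (\ref{cancel}), the mismatch in $\ln M_C$ would be about 28.

\medskip

To summarize, TeV Higgs triplets do not need extra light doublets to preserve
gauge coupling unification. A hypercharge background in five dimensional SU(5)
makes one pair of triplets exponentially light and suppresses its Yukawa
couplings in proportion to its mass. Because the boundaries are anomaly free,
the KK towers cancel the effect of this pair on the low energy gauge couplings
exactly at one loop. Dimension five proton decay is absent, and dimension six
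decay is below the present limits in the example given. The triplet mass
remains a free parameter. We have made the usual assumption on localized gauge
kinetic terms, and have not discussed gravity or the stabilization of $L$. The
signature of the model is a long-lived color triplet supermultiplet of charge
$-1/3$ with no weak doublets beyond those of the MSSM.

\end{document}
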